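# Where quasi-copulas are copulas, and where they are linear combinations of copulas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every quasi-copula agrees with a copula on each increasing track, and with a linear combination of two copulas on each finite grid. We determine, in every dimension, all sets with the first property for arbitrary margins. They are described by four forbidden configurations. We also determine all subsets of $\mathbb R^d$ with the second property, with uniformly bounded coefficients. In dimension two we find the optimal coefficients for every set.

## 1. Introduction

Let $d\ge2$. For $u,v\in[0,1]^d$ put
$$W(u)=\Big(\sum_i u_i-d+1\Big)^+,\qquad M(u)=\min_i u_i,\qquad \rho(u,v)=\sum_i(v_i-u_i)^+ .$$
A *quasi-copula* is a function $Q$ on $[0,1]^d$ satisfying
$$W(u)\le Q(u)\le M(u),\qquad Q(v)-Q(u)\le\rho(u,v). \tag{1}$$
This is equivalent to the usual definition by boundary, monotonicity and Lipschitz conditions. Every copula satisfies (1). We study the converse: on which sets can every quasi-copula be represented by copulas?

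### Previous results

Every quasi-copula is known to agree with a copula on each of the following sets.

- **An increasing track.** Alsina, Nelsen and Schweizer [1] used this property to define quasi-copulas. Its equivalence with (1) is due to Genest et al. [12] for $d=2$, and to Cuculescu and Theodorescu [4] in general. Ansari [2] recently gave a short proof.
- **An increasing or decreasing subset of the square** (Tankov [17]).
- **Three points, when $d=2$.** Four points can fail (Mardani-Fard et al. [15]).
- **Two points, in any dimension** (Klement et al. [13]). De Baets et al. [6] proved this for $d=3$ and showed that three points can fail.

Particular sections have also been studied separately, for example a horizontal and a vertical section in [10].

On a finite bivariate grid, every quasi-copula is a linear combination of two copulas [11, 9]. On the whole square this is false. Dolinar, Kuzma and Stopar [9] characterized the bivariate quasi-copulas that are such combinations and computed their Minkowski norm. Stopar [16] then characterized those that induce a signed measure.

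To my knowledge, neither kind of set has been classified in any dimension.

### The interpolation constant

Let $E\subseteq(-\infty,\infty]^d$ be nonempty. *Margins* are univariate distribution functions $F_1,\dots,F_d$, with $F_i(\infty)=1$. Write $F(x)=(F_1(x_1),\dots,F_d(x_d))$.

Define $K(E)\in[1,\infty]$ as the infimum of $2m+1$ over all $m\ge0$ with the following property. For every quasi-copula $Q$ and all margins $F$, there are copulas $A,B$ such that
$$Q=(1+m)A-mB\quad\text{on }F(E). \tag{2}$$
Thus $K(E)$ is the Minkowski norm [5] needed to interpolate quasi-copulas on $E$.

The equality $K(E)=1$ has a direct probabilistic meaning. Whatever the margins, values prescribed on $E$ come from a joint distribution function as soon as they satisfy (1). Infinite coordinates allow values of lower-dimensional margins to be prescribed.

An *$n$-ladder* in $E$ consists of coordinates $i\ne j$, a real number $t$, and disjoint intervals $J_1,\dots,J_n\subset\mathbb R$, such that for each $k$ there are $x,y\in E$ with
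$$x_i,y_i\in J_k,\qquad x_j\le t<y_j<\infty .$$
Let $n(E)$ be the supremum of such $n$, or $0$ if there is no ladder. Let $w(E)$ be the supremum of the sizes of finite antichains of $E$ in the coordinatewise order. Put $\operatorname{supp}x=\{i:x_i<\infty\}$.

### New results

**Theorem A.** *For every $E\subseteq\mathbb R^2$,*
$$K(E)=2\lfloor n(E)/2\rfloor+1 .$$
*When this is finite, the combination in (2), with $m=\lfloor n(E)/2\rfloor$, can be chosen to be a quasi-copula. In particular, $K(E)=1$ if and only if there is no point of the plane whose four open quadrants all meet $E$.*

For connected sets, uniform margins already decide the matter.

**Corollary.** *Let $E\subseteq(0,1)^2$ be connected. Every quasi-copula agrees on $E$ with a copula if and only if there is no point whose four open quadrants all meet $E$.*

**Theorem B.** *Let $d\ge2$ and $E\subseteq(-\infty,\infty]^d$. Then $K(E)=1$ if and only if $E$ contains none of the following.*

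- **(B1)** *A $2$-ladder.*
- **(B2)** *Points $a,b,c$ such that, for some distinct coordinates $i,j,k$,*
$$\max(a_i,b_i)<c_i,\qquad \max(a_j,c_j)<b_j,\qquad a_k,b_k,c_k<\infty .$$
- **(B3)** *Points $a,b,c$ such that $\operatorname{supp}a\cap\operatorname{supp}b$ and $\operatorname{supp}a\cap\operatorname{supp}c$ are disjoint and each has at least two elements.*
- **(B4)** *For some $r\ge3$, a family of $r$ points whose supports, restricted to some $r$ coordinates, are the edges of an $r$-cycle.*

For $E\subseteq\mathbb R^d$ with $d\ge3$, only (B2) matters. Then $K(E)=1$ if and only if any two of the sets $\{x\in E:x_i\le t\}$ are nested or disjoint. The four positive results listed above are special cases of Theorem B.

**Theorem C.** *Let $d\ge3$ and $E\subseteq\mathbb R^d$. Then $K(E)<\infty$ if and only if $n=n(E)$ and $w=w(E)$ are both finite. More precisely,*
$$\max\Big\{n,\ \tfrac12w^{2/(d(d-1))}\Big\}\le K(E)\le c_d\,(n+w)^{c_d},$$
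*where $c_d$ depends only on $d$.*

For example, the band $\{x\in\mathbb Z^d:\max_i x_i-\min_i x_i\le b\}$ has $1<K<\infty$ for $d\ge3$ and $b\ge1$. A strictly decreasing line has $K=1$ in $\mathbb R^2$, but $K=\infty$ when placed in a horizontal plane of $\mathbb R^3$.

The three theorems concern all margins simultaneously. Only the Corollary gives a classification for one fixed choice of margins.

Theorem B is an analogue of Vorob'ev's theorem on consistent marginals [18]. When each coordinate takes only one finite value on $E$, it concerns the multilinear polytope and the 2-link inequalities of [3]. That special case is close to the theorem of Del Pia and Khajavirad [8] on $\gamma$-acyclic hypergraphs, and the binary forms of (B2)–(B4) are familiar in that setting.

## 2. Preliminaries

If (2) holds for $m$, it holds for every larger $m$: add and subtract a multiple of a copula. The set of copulas is compact in the uniform norm. Hence the infimum defining $K(E)$ is attained when finite, and $K(E)$ is the supremum of $K$ over the finite subsets of $E$. Upper bounds therefore need only be proved for finite $E$.

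For $E\subseteq\mathbb R^d$, ladders and antichains in $F(E)$ pull back to $E$. So $n(F(E))\le n(E)$ and $w(F(E))\le w(E)$.

The first lemma is the standard McShane-type extension; compare [17, 14].

**Lemma 1.** *A function $q$ that satisfies (1) on $S\subseteq[0,1]^d$ extends to a quasi-copula.*

*Proof.* Put $Q(v)=\min\{M(v),\inf_{u\in S}(q(u)+\rho(u,v))\}$. Then $Q=q$ on $S$. The triangle inequality for $\rho$ gives the second condition in (1). Finally, $q(u)+\rho(u,v)\ge W(u)+\rho(u,v)\ge W(v)$. ∎

A *grid* is a product $G=G_1\times\dots\times G_d$ of finite subsets of $[0,1]$ containing $0$ and $1$. A *gap* $g$ in coordinate $i$ is an interval between consecutive elements of $G_i$, and $|g|$ is its length. Gaps in different coordinates are regarded as different. A *cell* is a product of $d$ gaps, called its sides.

An *array* $\nu$ assigns a real mass to each cell. Write $\nu(g)$ for the total mass of the cells having $g$ as a side. The arrays $\nu^+,\nu^-,|\nu|$ are defined cell by cell. The distribution function of $\nu$ is obtained by spreading each mass uniformly over its cell.

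The next lemma is a $d$-dimensional form of the mass domination of [9].

**Lemma 2.** *If $\nu(g)=|g|$ and $\nu^-(g)\le m|g|$ for every gap $g$, then the distribution function of $\nu$ equals $(1+m)A-mB$ for some copulas $A,B$.*

*Proof.* The case $m=0$ is clear. Otherwise put $\tau_i(g)=m|g|-\nu^-(g)\ge0$ for gaps $g$ in coordinate $i$. The sum $s=\sum_g\tau_i(g)$ does not depend on $i$. Let $\tau=s^{1-d}\tau_1\otimes\dots\otimes\tau_d$, or $\tau=0$ if $s=0$. The arrays $(\nu^++\tau)/(1+m)$ and $(\nu^-+\tau)/m$ are nonnegative and have uniform margins. They define $A$ and $B$. ∎

**Lemma 3.** *If $E$ contains an $n$-ladder, then $K(E)\ge2\lfloor n/2\rfloor+1$.*

*Proof.* Put $u_k=k/(n+1)$ and $\eta=1/(2n+2)$. Choose margins that send the points of the ladder, in coordinates $i,j$, to $(u_k,\frac12)$ and $(u_k,\frac12+\eta)$ for $1\le k\le n$. Send their other coordinates to $1$. Prescribe
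$$q(u_k,\tfrac12)=\frac{u_k}2,\qquad q(u_k,\tfrac12+\eta)=\frac{u_k}2+\eta\,\mathbf 1_{\{k\text{ odd}\}} .$$
These values satisfy (1), because the numbers $0,u_1,\dots,u_n,1$ are spaced $2\eta$ apart. By Lemma 1 they come from a quasi-copula.

For each odd $k<n$, the rectangle $[u_k,u_{k+1}]\times[\frac12,\frac12+\eta]$ has $q$-volume $-\eta$. These $\lfloor n/2\rfloor$ disjoint rectangles lie in a strip of $B$-measure $\eta$. So (2) forces $m\ge\lfloor n/2\rfloor$. ∎

## 3. The plane

### Proof of Theorem A

Lemma 3 gives the lower bound. For the upper bound let $E$ be finite, $n=n(E)$ and $S=F(E)$. Choose a grid $G\supseteq S$.

A *discrete quasi-copula* is a function on $G$ that has the boundary values of a copula, and whose increment across each gap $g$ lies in $[0,|g|]$. Those that agree with $Q$ on $S$ form a nonempty compact set. Among them choose $H$ minimizing the sum of the absolute volumes of all cells.

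Fix a gap $[t,t']$ in the second coordinate, and put
$$D(x)=\frac{H(x,t')-H(x,t)}{t'-t}\in[0,1],\qquad x\in G_1 .$$
Call a point of $S$ *low* if its ordinate is at most $t$, and *high* otherwise.

**Claim.** *Let $a<b$ belong to $G_1$. If the points of $S$ with abscissa in $(a,b)$ are all low, or all high, then $D$ is monotone on $G_1\cap[a,b]$.*

By the reflection $H(x,y)\mapsto x-H(x,1-y)$, we may assume that they are all low. Then $S$ misses the interior of $R=[a,b]\times[t,1]$. Put
$$s(y)=H(b,y)-H(a,y)\in[0,b-a],\qquad p(x)=H(x,t)-H(a,t).$$
For $x\in G_1\cap[a,b]$ and $0\le s\le b-a$, define $\Psi(x,s)$ by linear interpolation in $s$ between the values
$$\Psi(x,0)=0,\qquad \Psi(x,s(t))=p(x),\qquad \Psi(x,b-a)=x-a .$$
This is consistent in the extreme cases: $s(t)=0$ forces $p=0$, and $s(t)=b-a$ forces $p(x)=x-a$.

Both $p(x)$ and $x-a-p(x)$ are nondecreasing. It follows that:

- $\Psi(\cdot,s)$ is nondecreasing and $1$-Lipschitz, with $\Psi(a,s)=0$ and $\Psi(b,s)=s$;
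- $\Psi(\cdot,s')-\Psi(\cdot,s)$ is nondecreasing whenever $s\le s'$.

Set $H'(x,y)=H(a,y)+\Psi(x,s(y))$ on $G\cap R$, and $H'=H$ elsewhere. The two functions agree on all four sides of $R$. For the top side, this uses $H(a,1)=a$ and $s(1)=b-a$.

For each gap $[y,y']\subseteq[t,1]$, the function $x\mapsto H'(x,y')-H'(x,y)$ is monotone on $[a,b]$. It has the same endpoint values as the corresponding function for $H$, so its values lie in $[0,y'-y]$. Thus $H'$ is a discrete quasi-copula that agrees with $Q$ on $S$.

The sum of the absolute cell volumes in a row of $R$ is the total variation of that function on $[a,b]$. For $H'$, this variation is the least possible given the endpoint values. Cells outside $R$ are unchanged. By minimality, $H$ also has the least possible variation in every row of $R$. In particular $D$ is monotone on $G_1\cap[a,b]$, which proves the Claim.

Now put $x_0=0$. For as long as possible, let $x_{k+1}$ be the least grid value such that $(x_k,x_{k+1}]$ contains the abscissae of both a low point and a high point. These intervals form a ladder, so the process stops at some $x_r$ with $r\le n$.

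By the Claim, $D$ is monotone on each of
$$[x_0,x_1],\ \dots,\ [x_{r-1},x_r],\ [x_r,1].$$
It is nondecreasing on the first and last intervals, since $D(0)=0$ and $D(1)=1$. On any two adjacent intervals its total decrease is at most $1$. Its total decrease on $[0,1]$ is therefore at most $\lceil(r-1)/2\rceil\le\lfloor n/2\rfloor$.

Let $\nu$ be the array of cell volumes of $H$. We have shown that $\nu^-(g)\le\lfloor n/2\rfloor|g|$ for every gap in the second coordinate. The same argument applies to the first coordinate, with the same minimizer $H$. Lemma 2 gives (2) with $m=\lfloor n/2\rfloor$.

The resulting combination is the bilinear interpolation of $H$, which is a quasi-copula. Being a quasi-copula is a closed condition, so compactness gives the full statement for infinite $E$. ∎

### Proof of the Corollary

Sufficiency follows from Theorem A with uniform margins. Conversely, suppose that the four open quadrants of some point meet $E$. The same is then true for all nearby points.

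First, uncountably many axis-parallel lines meet $E$ at least twice. Otherwise we could choose a nearby point $z\notin E$ whose horizontal and vertical lines each meet $E$ at most once. One quadrant of $z$ would then have its boundary disjoint from $E$, contradicting connectedness.

Exchanging coordinates if necessary, we can thus choose, for uncountably many $y$, points $(x_1,y),(x_2,y)\in E$ with $x_1<x_2$. One of the triples $(x_1,x_2,y)$ is a limit of others. Take two triples sufficiently close to it, with ordinates $y<y'$, and write
$$a=(x_1,y),\quad c=(x_2,y),\quad b=(x_1',y'),\quad e=(x_2',y').$$
With $\Pi(u,v)=uv$, prescribe
$$q(a)=\Pi(a),\quad q(b)=q(a)+\rho(a,b),\quad q(e)=\Pi(e),\quad q(c)=q(e)+\rho(e,c).$$
The second condition in (1) holds within each of the pairs $\{a,b\}$ and $\{c,e\}$. All the other conditions hold by continuity, because $\Pi$ satisfies them strictly at the two limit points. So $q$ extends to a quasi-copula.

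Any quasi-copula $Q$ with these values has $Q(x_1,y')-Q(x_1,y)=y'-y$ and $Q(x_2,y')=Q(x_2,y)$. It gives negative volume to $[x_1,x_2]\times[y,y']$, so it is not a copula. ∎

## 4. Proof of Theorem B

### Necessity

Lemma 3 handles (B1). In each remaining case we give margins and values that satisfy (1) but belong to no copula, which suffices by Lemma 1. Coordinates not mentioned are sent to $1$. We write $U$ for a random vector whose distribution function is a supposed copula with the given values.

**(B2).** In coordinates $i,j,k$, send $a,b,c$ to
$$(\tfrac12,\tfrac12,\tfrac12),\qquad(\tfrac12,1,\tfrac12),\qquad(1,\tfrac12,\tfrac12).$$
Prescribe the values $0,\frac12,\frac12$. The last two say that $U_k\le\frac12$ almost surely implies both $U_i\le\frac12$ and $U_j\le\frac12$. This contradicts the first.

**(B3).** Choose two coordinates from each intersection, and send $a,b,c$ to
$$(\tfrac23,\tfrac23,\tfrac23,\tfrac23),\qquad(\tfrac23,\tfrac23,1,1),\qquad(1,1,\tfrac23,\tfrac23).$$
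Prescribe $0,\frac23,\frac23$. This asks for two almost surely disjoint events of probability $\frac23$.

**(B4).** In the $r$ coordinates, send the finite entries to $\frac12$. Prescribe $0$ at one point and $\frac12$ at the others. The values $\frac12$ force all $r$ events $\{U_i\le\frac12\}$ to coincide almost surely. This contradicts the value $0$.

### A coupling lemma

Fix $Q$ and $F$, and put $q=Q\circ F$. Work on an atomless probability space.

A *system* specifies, for each $i$, events $V_i(t)$ for finitely many $t$, including $t=\infty$. These events increase with $t$ and satisfy $\mathbb P(V_i(t))=F_i(t)$. The system *realizes* $x$ if all $V_i(x_i)$ are defined and
$$\mathbb P\Big(\bigcap_iV_i(x_i)\Big)=q(x).$$
For any system there are uniform variables $U_i$ with $\{U_i\le F_i(t)\}=V_i(t)$ almost surely. To construct $U_i$, make it uniform on the appropriate interval on each difference of successive events. So a system realizing all of $E$ gives a copula equal to $Q$ on $F(E)$.

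A *lower set* of $L$ in coordinate $i$ is a set $\{x\in L:x_i\le t\}$ with $t\in\mathbb R$. Two sets *cross* if they meet and neither contains the other.

**Lemma 4.** *Let $L$ be a finite nonempty set with no crossing lower sets. Suppose a system realizes a point $z$ with $z\ge x$ for all $x\in L$. Suppose also that, for each $i$, either $x_i=z_i$ throughout $L$, or no event $V_i(t)$ with $t<z_i$ is yet defined. Then the system can be extended to realize $L$, adding only events $V_i(x_i)$ with $x\in L$ and $x_i<z_i$.*

*Proof.* Let $y$ be the coordinatewise maximum of $L$. We first realize $y$, by allocating the lost probability among the coordinates as in the proof for tracks in [2].

Put $Z=\bigcap_iV_i(z_i)$ and $\delta_i=F_i(z_i)-F_i(y_i)$. By (1), $0\le q(z)-q(y)\le\sum_i\delta_i$. So we can choose $D\subseteq Z$ of probability $q(z)-q(y)$ and partition it into sets $D_i$ with $\mathbb P(D_i)\le\delta_i$. Moreover,
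$$\mathbb P\big(V_i(z_i)\setminus(Z\setminus D)\big)=F_i(z_i)-q(y)\ge\delta_i .$$
Hence there are events $R_i$ of probability $\delta_i$ with $D_i\subseteq R_i\subseteq V_i(z_i)\setminus(Z\setminus D)$. We take $D_i=R_i=\emptyset$ when $\delta_i=0$. The events $V_i(y_i)=V_i(z_i)\setminus R_i$ have the required probabilities, and their intersection is $Z\setminus D$. Thus $y$ is realized.

Now use induction on $|L|$. The sets $L_i=\{x\in L:x_i<y_i\}$ are proper subsets of $L$, do not cross, and cover $L\setminus\{y\}$. Their distinct maximal nonempty members therefore partition $L\setminus\{y\}$. For each $i$, at most one part contains a point with $x_i<y_i$. So the induction hypothesis applies to the parts one after another, with $y$ in place of $z$. ∎

### Sufficiency

Let $E$ be finite and free of (B1)–(B4). Discard the points with at most one finite coordinate, since they impose no condition. The absence of (B2) says:

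> $(*)$ If coordinate $k$ is finite throughout $L\subseteq E$, then no two lower sets of $L$ in coordinates other than $k$ cross.

**Step 1: decomposition.** Write $a\sim b$ if the supports of $a$ and $b$ share at least two coordinates. Suppose $a\sim b$ and $a\sim c$. The sets $\operatorname{supp}a\cap\operatorname{supp}b$ and $\operatorname{supp}a\cap\operatorname{supp}c$ cannot be disjoint, by (B3), and cannot cross, by (B2). So they are nested. It follows that $\sim$ is an equivalence relation, and that on each class some two coordinates are finite throughout.

Let $\Gamma$ be the bipartite graph joining each point to the coordinates in its support. We claim that all points on a cycle of $\Gamma$ are equivalent. Otherwise take a shortest counterexample. It has at least three points, by the definition of $\sim$. A chord would split it into two shorter cycles with a point in common, making all its points equivalent. So it is chordless, and it gives (B4). This proves the claim.

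Now join each class to the coordinates used by its points. This graph is a forest. Indeed, a cycle through a class would give two coordinates joined by two paths in $\Gamma$, one using only points of that class and the other using none. The union of these paths would contain a cycle with inequivalent points.

We can therefore order the classes so that each shares at most one coordinate with the union of its predecessors. Copulas constructed for the separate classes can then be glued in that order, by conditional independence given the shared coordinate. So we may assume that $E$ is a single class, on which coordinates $1$ and $2$ are finite.

**Step 2: a single class.** For $k\ge3$, the sets $\{x\in E:x_k<\infty\}$ are lower sets, and they do not cross by $(*)$. Call the distinct maximal nonempty ones *clusters*. Clusters are disjoint. On each cluster three coordinates are finite throughout, so no two of its lower sets cross, again by $(*)$.

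For a cluster $L$, put
$$z^L=\big(\max_{x\in L}x_1,\ \max_{x\in L}x_2,\ \infty,\dots,\infty\big).$$
Suppose that coordinate $i\in\{1,2\}$ is not constant on $L$. The lower set $\{x\in E:x_i<z_i^L\}$ meets $L$ and does not contain it. By $(*)$, it is contained in $L$. Thus
$$x_i\ge z^L_i\quad\text{for all }x\in E\setminus L. \tag{3}$$

Let $E_0$ consist of the points $z^L$ and the points of $E$ outside the clusters. All have support $\{1,2\}$.

The set $E_0$ contains no $2$-ladder. To see this, consider a point $z^L$ in such a ladder. If coordinate $1$ or $2$ is constant on $L$, then some point of $L$ has the same first two coordinates as $z^L$ and can replace it. Otherwise (3) makes $z^L$ the least point of $E_0$. It is then the lower left point of the ladder, and any point of $L$ can replace it. These replacements would produce (B1) in $E$.

Apply Theorem A to $E_0$ and the quasi-copula $Q(u,v,1,\dots,1)$. It gives a system realizing $E_0$, in which the only finite levels are those occurring in $E_0$.

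Finally, apply Lemma 4 to each cluster $L$ in turn, with $z=z^L$. Its hypothesis holds in coordinates $1$ and $2$ by (3). It holds in each coordinate $k\ge3$ because that coordinate takes finite values in at most one cluster. The resulting system realizes $E$. ∎

## 5. Proof of Theorem C

### The lower bound

Lemma 3 gives $K(E)\ge n(E)$.

Take a finite antichain in $E$. For $i<j$, write $x\prec_{ij}y$ if $x_i<y_i$ and $x_j>y_j$. Any two points of the antichain are comparable in one of these $\binom d2$ partial orders. Let $r$ be the greatest size of a chain in any of them. Distinct points have distinct vectors of heights in these orders, so the antichain has at most $r^{\binom d2}$ points. It remains to prove $K(E)\ge r/2$.

Take a $\prec_{ij}$-chain of size $r$, choose a third coordinate $k$, and put $\eta=1/(r+1)$. Choose margins that send the $l$-th point to
$$u^l=(l\eta,\ 1-l\eta,\ \eta)$$
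in coordinates $i,j,k$, and to $1$ in the others. Prescribe the value $\eta$ for odd $l$ and $0$ for even $l$. These values satisfy (1). With a zero added at each end, their sequence has total variation at least $r\eta$.

For a copula, the corresponding variation is at most $2\eta$. Indeed, the random set $\{l:U\le u^l\}$ is an interval, and it is empty unless $U_k\le\eta$. So (2) implies $r\eta\le2(2m+1)\eta$, as required.

### Setup for the upper bound

Let $E$ be finite and $S=F(E)$, so that $n(S)\le n$ and $w(S)\le w$. Fix a grid $G\supseteq S$. Below, $C$ denotes varying quantities bounded by a polynomial in $n+w$ that depends only on $d$.

The *$i$-th axis* consists of the grid points with $x_j=1$ for all $j\ne i$. Let $X$ be the union of the axes. Call an array *admissible* if its distribution function equals $Q$ on $S\cup X$. An admissible array has $\nu(g)=|g|$. By Lemma 2, it suffices to find one with
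$$|\nu|(g)\le C|g|\quad\text{for every gap }g. \tag{4}$$
We will approximate $Q$ on coarser grids, sum the approximations to prove every weighted average of (4), and finish by separation.

A gap *separates* two grid points if they lie on opposite sides of it. Their $\ell^1$-distance is the total length of the gaps that separate them.

A set $P$ of gaps cuts each $G_i$ into *$P$-intervals*. Products of these are *$P$-blocks*. A *box* is a product of intervals of the sets $G_i$, and a *$P$-box* is a box that is a union of $P$-blocks.

A *$P$-list* is a list of points of $S$ from distinct $P$-blocks, arranged in lexicographic order of their blocks for some ordering of the coordinates. When $P$ contains all gaps, we say *lexicographic list*.

**Lemma 5.** *Let $g$ be any gap and $P$ any set of gaps.*

1. *At most $C$ $P$-blocks contain two points of $S$ separated by $g$.*
2. *In any $P$-list, at most $C$ consecutive pairs are separated by $g$.*

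*Proof.* Put $N=\max(n,1)$. Call an interval in coordinate $i$ *mixed* if it contains the $i$-th coordinates of two points of $S$ separated by $g$. Each coordinate has at most $N$ disjoint mixed intervals. For the coordinate of $g$ there is at most one, and for the others this is the ladder bound. This proves (1), with the bound $N^d$.

For (2), consider the separated consecutive pairs whose blocks first differ in the $l$-th coordinate. Their first $l-1$ $P$-intervals are mixed, which leaves at most $N^{l-1}$ choices. Fix one choice. Along that part of the list, the $l$-th $P$-interval is nondecreasing, and it strictly increases within each pair under consideration. Taking every second pair gives disjoint mixed intervals in coordinate $l$. So there are at most $2N$ pairs for this choice, and at most $2dN^d$ in total. ∎

The *cost* of a combination $\sum_\alpha c_\alpha\mathbf 1_{R_\alpha}$ of boxes is $\sum_\alpha|c_\alpha|$. Intersections of boxes are boxes, so cost is submultiplicative. The same holds for $P$-boxes. For $T\subseteq S$, let $\|f\|_T$ be the least cost of a combination that equals $f$ on $T$.

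Along a list $x^1,x^2,\dots$, put
$$\operatorname{Var}f=|f(x^1)|+\sum_l|f(x^{l+1})-f(x^l)| .$$
We need three facts.

**(a)** *Along any $P$-list, $\operatorname{Var}f\le C\|f\|_S$.*

The indicator of a box changes only across its at most $2d$ bounding gaps. Apply Lemma 5.

**(b)** *On any $P$-list, $f$ agrees with a combination of $P$-boxes of cost at most $d\operatorname{Var}f$.*

Telescope along the list. A lexicographic final segment of the blocks is a disjoint union of at most $d$ $P$-boxes.

**(c)** *If $Q\le\delta$ on $T\subseteq S$, then $\|Q\|_T\le C\delta$.*

The set $\{x\in T:Q(x)>s\}$ is upward closed in $T$ and has at most $w$ minimal elements. It is therefore the trace on $T$ of a union of at most $w$ boxes. By Lemma 5, its indicator has $\operatorname{Var}\le C$ along a lexicographic list of $T$. Integrate over $0\le s\le\delta$ and apply (b).

### Coarse approximation

Let $P$ be a set of gaps such that the omitted gaps have total length $\varepsilon<1$. In every coordinate, the bottom and top $P$-intervals are then distinct.

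Let $\Lambda$ be the set of grid points having some coordinate in its bottom $P$-interval. Let $\Omega_i$ be the set of grid points whose coordinates other than the $i$-th all lie in their top $P$-intervals. Each $\Omega_i$ is a $P$-box, and so is $G\setminus\Lambda$.

Define $r_i:G_i\to G_i$ by sending the top $P$-interval to $1$ and every other $P$-interval to its least element. Define $Q_P$ on $S\cup X$ as follows:

- $Q_P=0$ on $\Lambda$;
- $Q_P(x)=r_i(x_i)$ on $\Omega_i$;
- on each remaining block $Z$ that meets $S$, $Q_P$ is the value of $Q$ at one chosen point of $S\cap Z$.

These rules agree on overlaps, and $Q_P$ is constant on $P$-blocks.

**Lemma 6.** *We have $\|Q-Q_P\|_S\le C\varepsilon$. Along each axis, $Q-Q_P$ has total variation at most $2\varepsilon$.*

*Proof.* On the $i$-th axis the difference is $t-r_i(t)$. This function vanishes at $0$ and $1$. It increases by $|g|$ across an omitted gap $g$, and does not increase across a gap in $P$. This proves the second assertion.

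For the first, it suffices to bound the norm separately on $S\cap\Lambda$, on each $S\cap\Omega_i$, and on the rest of $S$. The representations can then be combined, because the indicator of any Boolean combination of $\Lambda,\Omega_1,\dots,\Omega_d$ has cost at most $C$.

*On $S\cap\Lambda$.* Here $Q_P=0$ and $Q\le M\le\varepsilon$. Apply (c).

*On $S\cap\Omega_i$.* Write
$$Q-Q_P=(x_i-r_i(x_i))-h(x),\qquad h(x)=x_i-Q(x).$$
The first term has cost at most $2\varepsilon$, by the variation bound just proved. The bounds $W\le Q\le M$ give $0\le h\le\varepsilon$.

List $S\cap\Omega_i$ lexicographically, with coordinate $i$ first. For consecutive points $x,y$ we have $x_i\le y_i$, so (1) gives
$$h(x)-h(y)\le\sum_{j\ne i}|y_j-x_j| .$$
Only omitted gaps contribute to the right side. By Lemma 5, each contributes at most $C$ times along the list. So the total decrease of $h$ is at most $C\varepsilon$. Since $0\le h\le\varepsilon$, it follows that $\operatorname{Var}h\le C\varepsilon$. Apply (b).

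*On the remaining blocks.* For such a block $Z$, list $S\cap Z$ lexicographically, and let $\ell_Z$ be the $\ell^1$-length of the list. On $S\cap Z$, the function $Q-Q_P$ is $1$-Lipschitz and vanishes at one point. Hence $\operatorname{Var}(Q-Q_P)\le2\ell_Z$. Apply (b), multiply by $\mathbf 1_Z$, and sum over $Z$. The total cost is at most $2d\sum_Z\ell_Z$.

Only omitted gaps contribute to $\sum_Z\ell_Z$. By Lemma 5, each contributes in at most $C$ blocks, and at most $C$ times in each. So $\sum_Z\ell_Z\le C\varepsilon$. ∎

**Lemma 7.** *With $P$ as above, let $f:S\cup X\to\mathbb R$ be constant on $P$-blocks and zero on $\Lambda$. Suppose that $\|f\|_S\le\delta$, and that $f$ has total variation at most $\delta$ along each axis. Then $f$ agrees on $S\cup X$ with the distribution function of an array of total absolute mass at most $C\delta$, supported on cells all of whose sides belong to $P$.*

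*Proof.* Every block in $\Omega_i$ meets the $i$-th axis. So on $\Omega_i$ the function $f$ depends only on $x_i$, and it is a combination of $P$-boxes of cost at most $\delta$.

Outside $\bigcup_i\Omega_i$, the domain of $f$ is contained in $S$. Choose one point of $S$ from each block that meets this part of the domain, and form a $P$-list. By (a) and (b), $f$ is there a combination of $P$-boxes of cost at most $C\delta$.

Combine these representations as in Lemma 6, and multiply by $\mathbf 1_{G\setminus\Lambda}$. This represents $f$ on $S\cup X$ by $P$-boxes disjoint from $\Lambda$, at cost at most $C\delta$.

The indicator of such a box is a signed sum of at most $2^d$ indicators of sets
$$\{x\in G:x_i\text{ lies above }g_i\text{ for all }i\},\qquad g_1,\dots,g_d\in P .$$
On $G$, each of these is the distribution function of a unit mass on the cell $g_1\times\dots\times g_d$. ∎

### Completion of the proof

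Take any weights $a_g\ge0$ with $\sum_ga_g|g|=1$, where $g$ runs over the gaps of all coordinates. For $k\ge1$, let $P_k=\{g:a_g\le2^k\}$, and let $\varepsilon_k$ be the total length of the gaps outside $P_k$. Then $\varepsilon_k\le2^{-k}<1$, and
$$\sum_{k\ge1}2^k\varepsilon_k=\sum_g|g|\sum_{k\ge1:\,2^k<a_g}2^k\le2. \tag{5}$$

Put $f_1=Q_{P_1}$ and $f_{k+1}=Q_{P_{k+1}}-Q_{P_k}$. For large $k$, the set $P_k$ contains all gaps and $Q_{P_k}=Q$. So $Q=\sum_kf_k$ on $S\cup X$, with finitely many nonzero terms.

The sets $P_k$ increase. Hence $f_k$ is constant on $P_k$-blocks and vanishes on the set $\Lambda$ belonging to $P_k$. By Lemma 6 and (c), we can apply Lemma 7 to $f_1$ with $\delta=C$, and to $f_{k+1}$ with $\delta=C\varepsilon_k$. Let $\nu_k$ be the resulting arrays. Their sum $\nu$ is admissible.

Every cell in the support of $\nu_k$ has $d$ sides, each of weight at most $2^k$. By (5),
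$$\sum_ga_g|\nu|(g)\le d\Big(2C+\sum_{k\ge1}2^{k+1}C\varepsilon_k\Big)\le6dC=:C_* . \tag{6}$$
The bound $C_*$ does not depend on the weights.

Let $\mathcal U$ be the set of vectors $(u_g)$ for which some admissible array satisfies $|\nu|(g)\le u_g|g|$ for all $g$. It is the projection of a polyhedron, so it is closed and convex. It is also nonempty and upward closed.

Suppose $(C_*,\dots,C_*)\notin\mathcal U$. Separation gives a probability vector $(p_g)$ with $\sum_gp_gu_g>C_*$ for all $u\in\mathcal U$. This contradicts (6) for the weights $a_g=p_g/|g|$.

Hence (4) holds with $C=C_*$, and Lemma 2 gives $K(E)\le2C_*+1$. ∎

**Remark.** By Dilworth's theorem [7], $w(E)$ is finite exactly when $E$ is a finite union of chains. So for $d\ge3$, the subsets of $\mathbb R^d$ with $K(E)<\infty$ are the finite unions of chains whose ladders have bounded size.

## References

1. C. Alsina, R. B. Nelsen, B. Schweizer, *On the characterization of a class of binary operations on distribution functions*, Statist. Probab. Lett. 17 (1993).
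2. J. Ansari, *Couplings with prescribed maxima: A short proof of the quasi-copula characterization*, arXiv:2610.30642.
3. Y. Crama, E. Rodríguez-Heck, *A class of valid inequalities for multilinear 0–1 optimization problems*, Discrete Optim. 25 (2017).
4. I. Cuculescu, R. Theodorescu, *Copulas: diagonals, tracks*, Rev. Roumaine Math. Pures Appl. 46 (2001).
5. W. F. Darsow, E. T. Olsen, *Norms for copulas*, Internat. J. Math. Math. Sci. 18 (1995).
6. B. De Baets, H. De Meyer, J. Fernández-Sánchez, M. Úbeda-Flores, *On the existence of a trivariate copula with given values of a trivariate quasi-copula at several points*, Fuzzy Sets and Systems 228 (2013).
7. R. P. Dilworth, *A decomposition theorem for partially ordered sets*, Ann. of Math. 51 (1950).
8. A. Del Pia, A. Khajavirad, *The multilinear polytope for acyclic hypergraphs*, SIAM J. Optim. 28 (2018).
9. G. Dolinar, B. Kuzma, N. Stopar, *Quasi-copulas as linear combinations of copulas*, arXiv:2311.03870.
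10. F. Durante, A. Kolesárová, R. Mesiar, C. Sempi, *Copulas with given values on a horizontal and a vertical section*, Kybernetika 43 (2007).
11. J. Fernández-Sánchez, J. J. Quesada-Molina, M. Úbeda-Flores, *New results on discrete copulas and quasi-copulas*, Fuzzy Sets and Systems 415 (2021).
12. C. Genest, J. J. Quesada Molina, J. A. Rodríguez Lallena, C. Sempi, *A characterization of quasi-copulas*, J. Multivariate Anal. 69 (1999).
13. E. P. Klement, D. Kokol Bukovšek, M. Omladič, S. Saminger-Platz, N. Stopar, *Multivariate copulas with given values at two arbitrary points*, Statist. Papers 64 (2023).
14. T. Lux, A. Papapantoleon, *Improved Fréchet–Hoeffding bounds on $d$-copulas and applications in model-free finance*, arXiv:1602.08894.
15. H. A. Mardani-Fard, S. M. Sadooghi-Alvandi, Z. Shishebor, *Bounds on bivariate distribution functions with given margins and known values at several points*, Comm. Statist. Theory Methods 39 (2010).
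16. N. Stopar, *Bivariate measure-inducing quasi-copulas*, arXiv:2404.04560.
17. P. Tankov, *Improved Fréchet bounds and model-free pricing of multi-asset options*, arXiv:1004.4153.
18. N. N. Vorob'ev, *Consistent families of measures and their extensions*, Theory Probab. Appl. 7 (1962).
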